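\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\TFF}{TFF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
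\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\End{\mathcal{E}nd\,}
\def\II{\mathbf{I}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Rational saturation]{Rational saturation for Horn's problem and tight fusion frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove an arithmetic counterpart of the Knutson--Tao saturation theorem. If rational spectra satisfy Horn's inequalities, then they are realized by symmetric matrices with rational entries once every eigenvalue is repeated four times. The factor four does not depend on the size of the matrices, on their number, or on the spectra, and it is optimal. Moreover, every real solution with rational spectra, tensored with the $4\times 4$ identity matrix, is a limit of rational solutions with the same spectra. In particular, the Littlewood--Richardson criterion of Bownik, Luoto, and Richmond for a tight fusion frame of ranks $L_i$ in $\RR^N$ is also the criterion for a rational tight fusion frame of ranks $4L_i$ in $\QQ^{4N}$. These results follow from a solution of Horn's problem over the rational quaternions, where no repetition is needed. The proof combines spectral curves with a parity theorem for the canonical class of a $p$-adic curve.
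\end{abstract}


\maketitle

\section{Introduction} \label{S1}

A fusion frame, in the sense of Casazza and Kutyniok \cite{CK}, is a family of subspaces of $\RR^N$ whose orthogonal projections $P_1,\ldots,P_K$ have an invertible sum. It is a {\it tight fusion frame} (TFF) when
\[
P_1+\ldots+P_K=\alpha \II
\]
for a scalar $\alpha$. Let $\TFF(\alpha,N)$ be the set of rank sequences $(L_1,\ldots,L_K)$ of such frames. Bownik, Luoto, and Richmond \cite{BLR} described this set by the non-vanishing of a Littlewood--Richardson coefficient. They treat the equation above as an instance of Horn's problem, which asks for the possible spectra of hermitian matrices and their sum, and which was solved by Klyachko \cite{Kly} and by Knutson and Tao \cite{KT}.

These theorems produce real or complex matrices and give no control over the field generated by the entries. Rounding a numerical solution does not help, since it destroys either the spectra or the equation. Thus, knowing that a frame exists is quite different from having one that can be written down exactly. We study the following question.

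\begin{problem}\label{problem}
Suppose that Horn's problem is solvable for a given list of rational spectra. Is it solvable by symmetric matrices with rational entries, at least after each eigenvalue is repeated $t$ times? If so, which $t$ is needed, and which real solutions can be approximated by rational ones? In particular, what are the answers for tight fusion frames?
\end{problem}

Exact constructions of tight fusion frames are available for special ranks. Casazza, Fickus, Mixon, Wang, and Zhou \cite{CFMWZ} constructed them in the equal rank case, and their spectral tetris method was extended to a range of unequal ranks in \cite{CFHWZ}. These constructions use square roots. They also miss some sequences, such as $(4,2,2,2,1)$ in $\RR^6$, for which a frame was found in \cite{BLR} by symbolic computation. Frames with integer entries were studied by Casazza, Lynch, Tremain, and Woodland \cite{CLTW}. Rationality is also what decides whether a tight frame generates a lattice, see \cite{FNPX}.

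For a single matrix, questions of this kind are classical. Krakowski \cite{Kra} showed that a monic rational polynomial with real roots has a power which is the characteristic polynomial of a rational symmetric matrix, and Bender \cite{Ben} showed that no power is needed if there is a factor of odd degree. For two matrices, Horn's problem is an interpolation problem for hyperbolic plane curves by the Helton--Vinnikov theorem \cite{HV}, see Speyer \cite{Spe} and Cao and Woerdeman \cite{CW}. The Helton--Vinnikov theorem fails over $\QQ$. The closest result to ours is due to Kummer, Naldi, and Plaumann \cite{KNP}. They showed that a smooth hyperbolic curve over $\QQ$ is a component of the determinant of a definite rational pencil, whose size is quadratic in the degree. The other components contribute unwanted eigenvalues, so this does not apply to Problem \ref{problem}.

We show that $t=4$ always suffices, and that every real solution $(H_i)$ with rational spectra has the property that $(H_i\otimes \II_4)$ is a limit of rational solutions, see Corollary \ref{real}. We also show that a factor $t$ works for all tight fusion frames only if $4$ divides $t$, see Theorem \ref{sharp}. We are not aware of an earlier bound on $t$ which is independent of the spectra. The reason for the number four is our main result, Theorem \ref{main}: over the rational quaternions, Horn's inequalities are the only obstruction. This theorem holds over real number fields as well. Our proof gives no bound on the denominators, and it does not decide which particular spectra are realized with $t<4$.

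The paper is organized as follows. In Section \ref{S2} we state the main theorem and attach a spectral curve to each solution of Horn's problem. In Section \ref{S3} we perturb an irreducible solution, keeping its spectra, until this curve is irreducible and has rational coefficients. Multiple eigenvalues, which are unavoidable for projections, are the main difficulty there. In Section \ref{S4} we prove that the canonical class of a $p$-adic curve is supported on points of even degree. In Section \ref{S5} we use this to approximate the matrices by rational quaternionic ones with the same curve. In Section \ref{S6} we draw the consequences for Littlewood--Richardson coefficients and tight fusion frames. Section \ref{S7} contains an example and the proof of optimality.

\section{Rational saturation and spectral curves} \label{S2}

\subsection{The main theorem}

Let $\HH$ be the algebra of real quaternions. We identify the field of entries of complex matrices with $\RR+\RR\qi\subset\HH$. A hermitian matrix in $M_N(\HH)$ is unitarily equivalent to a real diagonal matrix, whose $N$ entries form its spectrum.

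\begin{definition}
Let $k\subset\RR$ be a number field. A quaternion algebra $D$ over $k$ is {\it admissible} if $D\otimes_k\RR\cong\HH$ and $D$ is split at every other real place of $k$. We regard $D$ as a dense subring of $\HH$.
\end{definition}

For instance, take $b\in k$ which is positive, but negative under all the other real embeddings of $k$. Then the span of $1,\qi,\sqrt b\,\qj,\sqrt b\,\qk$ over $k$ is admissible. The basic case is $k=\QQ$ and $b=1$, which gives the rational quaternions.

\begin{theorem}\label{main}
Let $D$ be an admissible algebra over $k$. Let $H_1,\ldots,H_K$ be complex hermitian $N\times N$ matrices with $H_1+\ldots+H_K=0$. Assume one of the following:
\begin{enumerate}[(a)]
\item the eigenvalues of all $H_i$ lie in $k$,
\item the characteristic polynomials of all $H_i$ lie in $k[x]$, and the $H_i$ have no common invariant subspace other than $0$ and $\CC^N$.
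\end{enumerate}
Then, for every $\varepsilon>0$ there are hermitian matrices $H_1',\ldots,H_K'\in M_N(D)$ such that
\[
H_1'+\ldots+H_K'=0,\qquad \|H_i'-H_i\|<\varepsilon,
\]
and $H_i'$ has the same spectrum as $H_i$ for each $i$.
\end{theorem}

The proof is completed in Section \ref{S5}. The theorem has the following consequence for real matrices.

\begin{corollary}\label{real}
Let $H_1,\ldots,H_K$ be real symmetric matrices with rational eigenvalues and with sum zero. Then $(H_i\otimes\II_4)$ is a limit of tuples $(S_i)$ of rational symmetric matrices with sum zero, in which $S_i$ has the same spectrum as $H_i\otimes\II_4$. If the eigenvalues lie in a number field $k\subset\RR$, then the same is true with entries in $k(\sqrt b)$, where $b$ is as above.
\end{corollary}

\begin{proof}
Replace each entry of $H_i'$ by the matrix of left multiplication by this entry in the basis $1,\qi,\qj,\qk$. This is a $*$-homomorphism $M_N(\HH)\to M_{4N}(\RR)$. It sends a real matrix $H$ to $H\otimes\II_4$, and hence it repeats each eigenvalue four times.
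\end{proof}

\subsection{Spectral curves}

By appending zero matrices we can assume that $m:=K-2\ge1$. Fix distinct rational numbers $z_1,\ldots,z_K$ and let $\Pi(z)=\prod_i(z-z_i)$. To a tuple $A=(A_1,\ldots,A_K)$ of matrices with sum zero we associate
\begin{equation}\label{phi}
\Phi_A(z)=\Pi(z)\sum_{i=1}^K\frac{A_i}{z-z_i},\qquad\text{so that}\quad \Phi_A(z_i)=\Pi'(z_i)A_i.
\end{equation}
By Lagrange interpolation this is a bijection onto the matrix polynomials of degree at most $m$.

Let $F\in\CC[z,x]$ be monic in $x$. The {\it curve of} $F$ is the disjoint union $C$ of the smooth projective models of the distinct irreducible components of $\{F=0\}$. We write $\gamma(F)$ for the sum of their genera, $\pi:C\to\PP^1$ for the map given by $z$, and $C^\circ=\pi^{-1}(\CC)$. The canonical bundle of a curve is denoted by $\omega$, and $\omega(d)$ is the sheaf of differentials on $C$ with poles bounded by $d\,\pi^*(\infty)$. The trace of a rational function $f$ on $C$ is $\Tr f(z)=\sum_{\pi(Q)=z}f(Q)$. It is applied to matrices entry by entry. We shall use the standard description of the inverse different \cite[Chapter III]{Ser}:
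\begin{equation}\label{codiff}
f\,dz\text{ is regular on }C^\circ\iff \Tr(sf)\in\CC[z]\text{ for all } s\text{ regular on }C^\circ.
\end{equation}

Now let $\Phi$ be a matrix polynomial of degree at most $m$ with complex hermitian coefficients, and let $C$ be the curve of $F=\det(x\II-\Phi(z))$. Since $F$ is real, complex conjugation acts on $C$. For a rational matrix function $Y$ on $\PP^1$ or on $C$ we set $Y^*(Q)=Y(\bar Q)^*$.

The squarefree part of $F$ annihilates $\Phi(z)$ for real $z$, and hence for all $z$. Thus, the ring of rational functions on $C$ acts faithfully on $\CC(z)^N$, with $x$ acting as $\Phi$. For a general point $Q\in C$, let $E(Q)$ be the spectral projection of $\Phi(z(Q))$ for the eigenvalue $x(Q)$. Then $E$ is a rational matrix function on $C$ with $E^*=E$, and a function $s$ acts as the matrix $\Tr(sE)$. In particular,
\begin{equation}\label{trE}
\Tr E=\II,\qquad \Tr(xE)=\Phi.
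\end{equation}
The next lemma is well known, compare \cite{Dub, Han}.

\begin{lemma}\label{realpts}
Every point $Q\in C$ above $\RR\cup\{\infty\}$ is real and unramified. Moreover, $E$ is regular at $Q$, and $E(Q)$ is a nonzero orthogonal projection.
\end{lemma}

\begin{proof}
With finitely many exceptions this is the spectral theorem. By continuity, the whole set $\pi^{-1}(\RR\cup\{\infty\})$ lies in the one dimensional manifold $C(\RR)$. Near a point of ramification index $e$ this set consists of $2e$ half-arcs, so $e=1$. Since $E$ has norm one along these arcs, it has no pole there, and the last claim follows by continuity.
\end{proof}

\begin{definition}
We say that $\Phi$ is {\it nondegenerate} if $F$ is irreducible over $\CC$ and every function regular on $C^\circ$ acts on $\CC(z)^N$ as a polynomial matrix.
\end{definition}

\section{Perturbation to a rational spectral curve} \label{S3}

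In this section we carry out the geometric half of the proof. The correspondence between matrix polynomials and sheaves on spectral curves is that of Beauville, Narasimhan, and Ramanan \cite{BNR}. It has been applied to sums of matrices in prescribed conjugacy classes before, see for instance \cite{LL}. What we need is a statement about hermitian solutions near a given one, with no genericity assumption on the spectra.

\begin{theorem}\label{geom}
Suppose that $H=(H_1,\ldots,H_K)$ is as in Theorem \ref{main}(b). Then $H$ is a limit of hermitian tuples $A$ with sum zero and the same spectra, such that $\Phi_A$ is nondegenerate and $\det(x\II-\Phi_A(z))\in k[z,x]$.
\end{theorem}

Let $n_{i\lambda}$ be the multiplicity of $\lambda$ as an eigenvalue of $H_i$. Since $\sum_\lambda n_{i\lambda}=N$, we can define
\begin{equation}\label{genus}
g=1+\frac12\bigg(mN^2-\sum_{i,\lambda}n_{i\lambda}^2\bigg)
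=1-N+m\binom N2-\sum_{i,\lambda}\binom{n_{i\lambda}}2.
\end{equation}
Let $\cF$ be the set of complex polynomials
\[
F=x^N+a_1(z)x^{N-1}+\ldots+a_N(z),\qquad \deg a_j\le jm,
\]
which vanish to order at least $n_{i\lambda}$ at each point $(z_i,\Pi'(z_i)\lambda)$. This is an affine space. It is defined over $k$, because its equations are permuted by the automorphisms of $\CC$ over $k$. Note that the polynomials $F(z_i,x)$ are the same for all $F\in\cF$.

The proof of Theorem \ref{geom} needs two lemmas. The first is a version of Zariski's bound for families of curves of given genus \cite{Zar}.

\begin{lemma}\label{zariski}
Let $t\mapsto F_t$ be a morphism from a smooth irreducible variety to $\cF$. On a dense Zariski open set the following holds. The multiplicities of the roots of $F_t(z,\cdot)$, for general $z$, are locally constant in $t$, and the differential of the morphism at $t$ has rank at most $\gamma(F_t)$.
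\end{lemma}

\begin{proof}
We restrict to a dense open set on which the squarefree part of $F_t$ has constant degree in $x$ and depends regularly on $t$. Shrinking this set, we can assume that the subset of $\PP^1$ formed by $\infty$, the $z_i$, and the zeros of the discriminant of the squarefree part is given locally by holomorphic functions $\zeta(t)$ with disjoint graphs. Away from these graphs the roots $x$ are holomorphic in $(z,t)$ and have constant multiplicities.

Fix a tangent vector at $t$, and use a dot for the derivative along it with $z$ held fixed. Then $\dot x$ is a rational function on the curve $C$ of $F_t$. It depends linearly on the tangent vector, and it vanishes if and only if $\dot F=0$. Since $\dim H^0(C,\omega)=\gamma(F_t)$, it is enough to show that $\dot x\,dz/\Pi$ is regular on $C$.

The roots form an unramified covering of a punctured neighborhood of the graph of $\zeta$. Hence, when $\zeta$ is finite, each branch has a parametrization $z=\zeta(t)+\tau^e$, $x=u(\tau,t)$. The function $u$ is bounded, so it is holomorphic also at $\tau=0$. The chain rule gives
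\[
\dot x\,dz=\partial_tu\,dz-\dot\zeta\,\partial_\tau u\,d\tau,
\]
which is regular. If $\zeta=z_i$, then $\dot\zeta=0$ and $u(0,t)$ is constant. Therefore $\dot x\,dz/(z-z_i)=e\,\partial_tu\,d\tau/\tau$ is regular as well. Above $\infty$ the same reasoning applies to the bounded function $x/z^m$. It gives $\dot x=O(z^m)$, and so $\dot x\,dz/\Pi=O(z^{-2})\,dz$ is regular.
\end{proof}

\begin{lemma}\label{cstar}
Let $B$ be a finite dimensional $C^*$-algebra, let $B^+$ be a unital subalgebra, and let $B^-=(B^+)^*$. If $B^++B^-=B$ and $B^+\cap B^-=\CC$, then $B=\CC$.
\end{lemma}

\begin{proof}
Let $G$ and $G^+$ be the groups of invertible elements of $B$ and $B^+$, and let $U$ be the unitary group of $B$. Every element of $B$ has the form $a+c^*=(a+c)+(c^*-c)$ with $a,c\in B^+$. Thus, the Lie algebras of $U$ and $G^+$ span $B$ over $\RR$, and $UG^+$ is open in $G$. It is also closed, since $U$ is compact and $G^+$ is closed. As $G$ is connected, $G/G^+$ is compact. Hence, the algebraic subgroup $G^+$ is parabolic and contains a Borel subgroup. Writing $B=\bigoplus_jM_{r_j}(\CC)$, we obtain
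\[
\dim B+1=2\dim B^+\ge\sum_jr_j(r_j+1)=\dim B+\sum_jr_j.
\]
Therefore $B=\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Consider the complex tuples $A$ with sum zero such that $A_i$ is similar to $H_i$ and only scalars commute with all $A_i$. The last condition says that $\sum_i[M_N(\CC),A_i]$ is the space of all traceless matrices. So these tuples form a smooth variety, and we let $X$ be its component containing $H$. By \eqref{genus},
\begin{equation}\label{dimX}
\dim X=\sum_i\bigg(N^2-\sum_\lambda n_{i\lambda}^2\bigg)-(N^2-1)=2g+N^2-1.
\end{equation}
Under \eqref{phi}, the tangent space at $H$ becomes the space $T$ of matrix polynomials $\Psi$ of degree at most $m$ with $\Psi(z_i)\in[M_N(\CC),H_i]$ for all $i$. A determinant vanishes to order at least the corank of the matrix, so we have a morphism
\[
h:X\to\cF,\qquad h(A)=\det(x\II-\Phi_A(z)),
\]
which satisfies $h(A^*)=\overline{h(A)}$. Let $\cZ_A\subset M_N(\cO_{\PP^1})$ be the sheaf of regular matrix functions commuting with $\Phi_A$.

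Let $X_0\subset X$ be a dense Zariski open set on which Lemma \ref{zariski} applies to $h$, the rank of $dh$ is constant, and the Euler characteristic $\chi(\cZ_A)$ is constant. The last condition can be met by generic flatness. The hermitian tuples are the fixed points of the antiholomorphic involution $A\mapsto A^*$. They form a totally real submanifold of real dimension $\dim X$, and so those in $X_0$ are dense in it. Hence, we can assume that $H\in X_0$. We shall prove that at each hermitian point $H\in X_0$ the polynomial $\Phi_H$ is nondegenerate and $h$ is a submersion. Write $\Phi$, $F$, $\cZ$ for $\Phi_H$, $h(H)$, $\cZ_H$, let $C$ be the curve of $F$, and let $\gamma=\gamma(F)$.

\smallskip
{\it Step 1.} We claim that
\begin{equation}\label{upper}
\dim H^1(\PP^1,\cZ)\le\rank dh\le\gamma.
\end{equation}
The second inequality is Lemma \ref{zariski}. For the first, let $\cY\subset M_N(\cO_{\PP^1})$ be the sheaf of those $Y$ for which $Y(z_i)$ commutes with $H_i$ for all $i$. The homomorphisms $\cY\to\omega_{\PP^1}$ are precisely the maps
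\[
Y\mapsto\tr(\Psi Y)\,dz/\Pi,\qquad\Psi\in T.
\]
The map $Y\mapsto[\Phi,Y]\,dz/\Pi$ embeds $\cY/\cZ$ into $M_N(\omega_{\PP^1})$, which has no nonzero global sections. Thus, $H^1(\cZ)\to H^1(\cY)$ is injective. By Serre duality, the restriction map $T\to\Hom(\cZ,\omega_{\PP^1})=H^1(\cZ)^*$ is surjective.

It remains to check that this map vanishes on $\ker dh$. The kernel is stable under $*$, so it is spanned by hermitian vectors $\Psi$. Such a vector is tangent to a path of hermitian tuples. Along this path and for $z$ in a suitable real interval we have a smooth spectral decomposition $\Phi=\sum_ax_aE_a$, because the multiplicities are constant. Since $\dot F=0$, we have $\dot x_a=0$, and hence $\Psi=\sum_ax_a\dot E_a$. Differentiating $E_a^2=E_a$ gives
\[
\dot E_a=E_a\dot E_a(\II-E_a)+(\II-E_a)\dot E_aE_a.
\]
Thus, $\tr(\Psi Y)=0$ whenever $Y$ commutes with $\Phi$. This proves \eqref{upper}.

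\smallskip
{\it Step 2.} We show that $\Phi$ is nondegenerate. Let $\cO=\cO_{\PP^1}$ and $\cA=\pi_*\cO_C$. Define a sheaf of lattices $\Lambda\subset\CC(z)^N$ by its stalks. For $\zeta\in\RR\cup\{\infty\}$ let $\Lambda_\zeta=\cO_\zeta^N$, and for $\operatorname{Im}\zeta>0$ let
\[
\Lambda_\zeta=\cA_\zeta\,\cO_\zeta^N,\qquad
\Lambda_{\bar\zeta}=\{u: v^*u\in\cO_{\bar\zeta}\text{ for all }v\in\Lambda_\zeta\}.
\]
This sheaf agrees with $\cO^N$ outside a finite set, and it is its own hermitian dual. It is stable under $\cA$ and $\cZ$. Indeed, at real points this follows from Lemma \ref{realpts}, in the upper half-plane from the fact that $\cA$ and $\cZ$ commute, and in the lower half-plane from the fact that both are closed under $*$. Thus, $\Lambda=\pi_*\cE$ for a vector bundle $\cE$ which has positive rank on every component of $C$.

The sheaf $\tilde\cZ=\pi_*\End\cE$ consists of the rational matrices which commute with $\Phi$ and preserve $\Lambda$. It is closed under $*$, it contains $\cZ$, and it agrees with $\cZ$ outside a finite set of non-real points. Let $B=H^0(\tilde\cZ)$. This is a finite dimensional $*$-algebra of continuous matrix functions on $\RR\cup\{\infty\}$, and hence a $C^*$-algebra. The global sections of $\cZ$ are constant matrices commuting with all $H_i$, so we have an exact sequence
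\[
0\to\CC\to B\to H^0(\tilde\cZ/\cZ)\to H^1(\cZ)\to H^1(\tilde\cZ)\to0.
\]
Since $\cO_C$ is a direct summand of $\End\cE$, we have $\dim H^1(\tilde\cZ)\ge\gamma$. Comparing with \eqref{upper} yields
\begin{equation}\label{equal}
\dim H^1(\cZ)=\dim H^1(\tilde\cZ)=\rank dh=\gamma.
\end{equation}
Consequently, $B\to H^0(\tilde\cZ/\cZ)$ is surjective.

Let $B^+$ and $B^-=(B^+)^*$ be the subalgebras of functions in $B$ without poles in the upper and the lower half-plane, respectively. Their intersection is $H^0(\cZ)=\CC$. By surjectivity, the polar parts of any element of $B$ in one half-plane are matched by an element with no poles in the other. Thus, $B^++B^-=B$, and Lemma \ref{cstar} gives $B=\CC$. It follows that $C$ is connected, $\cE$ has only scalar endomorphisms, and $\tilde\cZ=\cZ$. In particular, $\cA\subset\cZ$ and $\pi_*\cE=\cO^N$.

Let $r$ be the rank of $\cE$, so that $N=r\deg\pi$. By \eqref{equal} and the Riemann--Roch theorem,
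\[
1-\gamma=\chi(\End\cE)=r^2(1-\gamma).
\]
Suppose that $r>1$. Then $\gamma=1$, and $\deg\cE=\chi(\cO^N)=N$ is divisible by $r$. By Atiyah's classification \cite{Ati}, an indecomposable bundle on an elliptic curve whose degree is divisible by its rank is an iterated extension of one line bundle by itself. Such a bundle has an endomorphism of rank one, which is a contradiction. Hence, $r=1$, the polynomial $F$ is irreducible, $\cZ=\cA$, and $\Phi$ is nondegenerate.

\smallskip
{\it Step 3.} We show that $g\le\gamma$. By \eqref{equal}, the fiber $h^{-1}(F)\cap X_0$ is a manifold of dimension $\dim X-\gamma$. Let $A$ be a point of it. Since $F$ is irreducible, the commutant of $\Phi_A$ over $\CC(z)$ is the function field of $C$. Sections of $\cZ_A$ are integral over $\cO$, so $\cZ_A\subset\cA$. The two sheaves have the same rank, and $\chi(\cZ_A)=\chi(\cZ)=\chi(\cA)$. Therefore they are equal. Thus, $\Phi_A$ makes $\cO^N$ the direct image of a line bundle on $C$, which depends holomorphically on $A$. An isomorphism between two such line bundles induces an automorphism of $\cO^N$, that is, a constant matrix which conjugates one tuple into the other. So our manifold maps to the $\gamma$ dimensional group $\Pic(C)$ with fibers of dimension at most $N^2-1$. Hence, $\dim X-\gamma\le\gamma+N^2-1$, and \eqref{dimX} gives $g\le\gamma$.

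\smallskip
{\it Step 4.} Since $F$ is irreducible, so is a general $F'\in\cF$. The equation $F'=0$ defines a complete curve in the total space of $\cO(m)$, whose structure sheaf has direct image $\bigoplus_{j=0}^{N-1}\cO(-jm)$. Its arithmetic genus is therefore $1-N+m\binom N2$. A point of multiplicity $n$ lowers the geometric genus by at least $\binom n2$, so $\gamma(F')\le g$ by \eqref{genus}. Lemma \ref{zariski}, applied to the identity map of $\cF$, now gives
\[
\dim\cF\le g\le\gamma=\rank dh.
\]
Thus, $h$ is a submersion at $H$. Since $h(A^*)=\overline{h(A)}$, its restriction to hermitian tuples is a submersion at $H$ into the real affine space $\cF(\RR)$. The set $\cF(k)$ is dense in $\cF(\RR)$, so there are hermitian $A\in X_0$ arbitrarily close to $H$ with $h(A)\in k[z,x]$. They are nondegenerate by Step 2.
\end{proof}

\section{Differentials without zeros of odd degree} \label{S4}

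In this section we prove the local result which controls the finite places where $D$ is ramified. For the rational quaternions the only such place is the prime $2$. Throughout the section, $k_v$ is a finite extension of $\QQ_p$ and $C$ is a smooth projective geometrically connected curve over $k_v$. The degree of a closed point is the degree of its residue field over the ground field.

\begin{theorem}\label{padic}
Let $\cH$ be an ample line bundle on $C$. For all sufficiently large $d$, the nonzero sections of $\omega\otimes\cH^{2d}$ which have no zero of odd degree form a nonempty open set in the $p$-adic topology.
\end{theorem}

We call a divisor {\it even} if all points of its support have even degree. Let $\Gamma\subset\Pic(C)$ be the group of classes of even divisors.

\begin{lemma}\label{squares}
If $\cM$ is a globally generated line bundle on $C$, then $\cM^2$ has a nonzero section whose divisor is even. Consequently, $2\Pic(C)\subset\Gamma$.
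\end{lemma}

\begin{proof}
Choose sections $s_1,s_2$ of $\cM$ with no common zero, and a non-square $\delta\in k_v$. The residue field at any zero of $s_1^2-\delta s_2^2$ contains $\sqrt\delta$, and so it has even degree. For the second claim, note that globally generated bundles generate $\Pic(C)$.
\end{proof}

The next lemma is in the spirit of Hecke's theorem that the different of a number field is a square in the class group.

\begin{lemma}\label{canonical}
The canonical class of $C$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Let $\cC$ be a regular projective flat model of $C$ over the valuation ring of $k_v$, and let $\cK$ be its relative dualizing sheaf. We refer to \cite[Chapters 8--10]{Liu} for the existence of $\cC$ and for intersection theory on it. Let $\kappa$ be the finite residue field, $Y$ the reduced special fiber, $Y_1,\ldots,Y_l$ its irreducible components, and $Y^\circ$ its smooth locus. Degrees on $Y$ and intersection numbers are taken over $\kappa$. Since the valuation ring is complete, the closure of a closed point of $C$ meets $Y$ in a single point $y$, and the degree of the original point is divisible by the degree of $y$.

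We first extend $\omega$ to a line bundle having even degree on each $Y_j$. The adjunction formula gives
\[
\cK\cdot Y_j+Y_j\cdot Y_j=-2\chi(\cO_{Y_j})\equiv0\pmod2.
\]
The diagonal of a symmetric matrix $S$ over $\mathbb F_2$ lies in the column space of $S$. Indeed, it is orthogonal to the kernel, as $\sum_jS_{jj}u_j=u^TSu$. Applying this to the intersection matrix, we find a vertical divisor $W$ with $W\cdot Y_j\equiv Y_j\cdot Y_j\pmod 2$ for all $j$. Then $\cL=\cK(W)$ is the required extension.

Next, we claim that
\begin{equation}\label{special}
\cL|_Y\cong\cO_Y(G+2G'),
\end{equation}
where $G$ and $G'$ are supported in $Y^\circ$ and $G$ is even. Let $c_j$ be the degree over $\kappa$ of the constant field of the normalization of $Y_j$. The degree of $\cL$ on $Y_j$ is divisible by $2$ and by $c_j$. By Weil's estimate, $Y^\circ\cap Y_j$ has closed points of degree $c_jn$ for all large $n$. Hence, there is an even divisor $G_0$ on $Y^\circ$ with the same degree as $\cL$ on every $Y_j$. The bundle $\cL|_Y(-G_0)$ has degree zero on every geometric component of $Y$, since conjugate components carry equal degrees. So its class lies in $J(\kappa)$, where $J=\Pic^0_{Y/\kappa}$ is a smooth connected commutative group \cite[Section 9.2]{Neron}.

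Let $\kappa'$ be the quadratic extension of $\kappa$. The norm map from the Weil restriction of $J_{\kappa'}$ onto $J$ has as its kernel a twist of $J$, which is connected. By Lang's theorem \cite{Lang}, the norm $J(\kappa')\to J(\kappa)$ is surjective. Finite fields have trivial Brauer group, so the points of $J(\kappa')$ are classes of line bundles on $Y_{\kappa'}$. Each of them is represented by a divisor on the smooth locus. The norm of a closed point lying above $y\in Y^\circ$ equals $y$ if the degree of $y$ is even, and $2y$ if it is odd. This proves \eqref{special}.

Finally, we lift \eqref{special} to $\cC$. Given a closed point $y\in Y^\circ$, lift a uniformizer of $\cO_{Y,y}$ to $\cO_{\cC,y}$ and keep the components of its divisor which pass through $y$. This gives an effective horizontal divisor whose restriction to $Y$ is $y$. In this way we lift $G$ and $G'$ to $\tilde G$ and $\tilde G'$. We also lift one point of even degree from each $Y^\circ\cap Y_j$, and call the sum of these lifts $R$. Then $R$ is ample, and $\cL'=\cL(-\tilde G-2\tilde G')$ is trivial on $Y$. For large $n$, Serre's vanishing theorem allows us to lift the section of $\cL'(nR)|_Y$ with divisor $nR|_Y$ to a section of $\cL'(nR)$. Every zero of this section on $C$ specializes to a point of $R\cap Y$, and so it has even degree. Thus, the restriction of $\cL'(nR)$ to $C$ lies in $\Gamma$. The restrictions of $R$ and $\tilde G$ are even, and that of $2\tilde G'$ lies in $\Gamma$ by Lemma \ref{squares}. Therefore $\omega=\cL|_C\in\Gamma$.
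\end{proof}

\begin{proof}[Proof of Theorem \ref{padic}]
By Lemma \ref{canonical} we have $\omega\cong\cO(G_1-G_2)$ with $G_1$, $G_2$ effective and even. For large $d$ the bundle $\cM=\cH^d(-G_2)$ is globally generated, and
\[
\omega\otimes\cH^{2d}\cong\cO(G_1+G_2)\otimes\cM^2.
\]
Lemma \ref{squares} now provides a section with the required property. The degree of a zero of a nonzero section is at most the degree of the bundle. There are only finitely many extensions $k'$ of $k_v$ of odd degree within this bound, and each $C(k')$ is compact. Having no zero on these compact sets is an open condition.
\end{proof}

\section{A quaternionic construction of rational solutions} \label{S5}

In this section we approximate a matrix polynomial while keeping its spectral curve fixed. The construction is a quaternionic form of the classical recovery of a definite determinantal representation from a differential, or equivalently from a scaled trace form, see Dubrovin \cite{Dub}, Plaumann and Vinzant \cite{PV}, and Hanselka \cite{Han}. Over the complex numbers one has to split the zeros of the differential into two conjugate halves. Over the quaternions this discrete choice is replaced by the choice of a point on a conic at each zero, and this can be done rationally.

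\begin{theorem}\label{arith}
Let $D$ be an admissible algebra over $k$. Let $\Phi$ be a nondegenerate hermitian matrix polynomial of degree at most $m$ such that $F=\det(x\II-\Phi(z))$ lies in $k[z,x]$. Then $\Phi$ is a limit of polynomials $\Phi'$ of degree at most $m$, with hermitian coefficients in $M_N(D)$, such that $\Phi'(z)$ and $\Phi(z)$ have the same spectrum for every real $z$.
\end{theorem}

We use two classical facts, see \cite[Chapter 14]{Voi}. By the Albert--Brauer--Hasse--Noether theorem, a finite extension of $k$ splits $D$ if and only if all its local degrees above the ramified places of $D$ are even. By the Hasse--Schilling theorem, every positive $c\in k$ has the form $u\bar u$ with $u\in D$, since $D$ is admissible. We also note that the unitary matrices in $M_n(D)$ are dense among those in $M_n(\HH)$, by the Cayley transform.

\begin{proof}
The curve $C$ of $F$ is now defined over $k$ and geometrically connected. Let $\gamma$ be its genus. Fix $d\ge1$ so large that Theorem \ref{padic} applies to $\omega(2d+2)$ at each finite place where $D$ is ramified. Consider the $k$-vector spaces
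\[
\Omega=H^0(C,\omega(2d+2)),\qquad V=H^0(C,\omega(d+2)).
\]
Zeros of their elements are always understood as zeros of sections of these bundles. A nonzero element of $\Omega$ has $q=2\gamma-2+(2d+2)N$ zeros, and $\dim V=\gamma-1+(d+2)N$ by the Riemann--Roch theorem. Hence,
\begin{equation}\label{count}
4\dim V-2q=4N.
\end{equation}
We identify $\HH\otimes_\RR\CC$ with $M_2(\CC)$, and write $\sqrt{-1}$ for the imaginary unit of the second factor. Quaternionic conjugation extends $\CC$-linearly to the map sending a $2\times2$ matrix to its adjugate.

\smallskip
{\it Step 1.} We describe the construction. Let $\eta\in\Omega\otimes_k\RR$ have $q$ simple zeros in $C(\CC)$, none of them real. By Lemma \ref{realpts} they lie in $C^\circ$. At each zero $Q$ choose $\xi_Q\in\HH\otimes_\RR\CC$ of rank one, so that complex conjugate zeros receive complex conjugate elements. Define
\[
W(\eta,\xi)=\{\varphi\in\HH\otimes_kV:\varphi(Q)\xi_Q=0\text{ at every zero $Q$ of }\eta\}.
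\]
This is a left $\HH$-module. Each conjugate pair of zeros imposes two complex equations, so $W(\eta,\xi)$ is defined by $2q$ real linear equations.

For $\varphi,\psi\in W(\eta,\xi)$ consider the rational function with quaternionic coefficients
\[
\lan\varphi,\psi\ran=\frac{\varphi\bar\psi}{\eta\,dz}.
\]
At a zero $Q$ of $\eta$, the matrices $\varphi(Q)$ and $\psi(Q)$ annihilate the range of $\xi_Q$. The range of the adjugate of $\psi(Q)$ is contained in this line, so $\varphi\bar\psi$ vanishes at $Q$. Thus, $\lan\varphi,\psi\ran\,dz$ is regular on $C^\circ$. Above $\infty$, the differentials $\eta$ and $dz$ have poles of orders exactly $2d+2$ and $2$. So $\lan\varphi,\psi\ran$ is regular there, while $x$ has poles of order at most $m$. By \eqref{codiff}, $\Tr\lan\varphi,\psi\ran$ is a constant, and $\Tr(x\lan\varphi,\psi\ran)$ is a polynomial of degree at most $m$. In particular, $\Tr\lan\cdot,\cdot\ran$ is a hermitian form on $W(\eta,\xi)$.

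Suppose that $\varphi_1,\ldots,\varphi_N$ are orthonormal for this form. Then
\begin{equation}\label{formula}
\Phi'=\big(\Tr(x\lan\varphi_a,\varphi_b\ran)\big)_{a,b=1}^N
\end{equation}
is a hermitian matrix polynomial of degree at most $m$. Given a real $z$ with preimages $Q_1,\ldots,Q_N$, put
\[
U=\bigg(\frac{\varphi_a}{dz}(Q_j)\bigg)_{a,j},\qquad
\Delta=\diag\bigg(\frac{dz}{\eta}(Q_j)\bigg),\qquad
\Theta=\diag(x(Q_j)).
\]
The matrices $\Delta$ and $\Theta$ are real. Orthonormality says that $U\Delta U^*=\II$, and so
\[
\Phi'(z)=U\Theta\Delta U^*=U\Theta U^{-1}.
\]
Therefore $\Phi'(z)$ has the same spectrum as $\Phi(z)$.

\smallskip
{\it Step 2.} We show that $\Phi$ itself has the form \eqref{formula}. By nondegeneracy and \eqref{codiff}, $E\,dz$ is regular on $C^\circ$. It does not vanish at any $Q\in C^\circ$. Otherwise, a function whose only pole on $C^\circ$ is a simple pole at $Q$ would act as a polynomial matrix, and so it would be integral over $\CC[z]$, which is absurd. Together with Lemma \ref{realpts}, this shows that $E\,dz$ is a nowhere vanishing section of $M_N(\omega(2))$. It has rank one because $F$ is irreducible. So it maps $\cO_C^N$ onto a line subbundle $\cM\subset\omega(2)^N$.

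For $e\in\CC[z]^N$ of degree at most $d$, let
\[
\varphi=Ee\,dz,\qquad\eta=e^*Ee\,dz.
\]
The vectors $\varphi$ form a space of sections of $\cM(d)$ with no base points. Since $d\ge1$, they take independent values at any two points with different $z$. By Bertini's theorem, $\varphi$ has simple zeros for almost every $e$. Vanishing at a real point imposes two real conditions on $e$, and such points depend on one real parameter. Vanishing at a conjugate pair of non-real points imposes four real conditions, and such pairs depend on two parameters. Hence, we can fix $e$ so that the zeros of $\varphi$ are simple and non-real, and no two of them are conjugate.

Since $E^*=E$, we have $\eta\in\Omega\otimes_k\RR$. Since $E$ has rank one, we have
\begin{equation}\label{rankone}
\varphi\varphi^*=\eta\,E\,dz.
\end{equation}
Thus, the zeros of $\eta$ are those of $\varphi$ and their conjugates. They are simple and non-real.

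Write the entries of $\varphi$ as $\varphi_a'+\sqrt{-1}\,\varphi_a''$ with $\varphi_a',\varphi_a''\in V\otimes_k\RR$, and set $\varphi_a=\varphi_a'+\qi\,\varphi_a''$. At a zero $Q$ of $\varphi$ we have $\varphi_a(Q)=\varphi_a''(Q)(\qi-\sqrt{-1})$. Take $\xi_Q=\qi+\sqrt{-1}$ at these points, and its complex conjugate at the conjugate points. Then $\varphi_a\in W(\eta,\xi)$, and \eqref{rankone} says that $\lan\varphi_a,\varphi_b\ran=E_{ab}$. By \eqref{trE}, the $\varphi_a$ are orthonormal and \eqref{formula} returns $\Phi$.

We also need the fact that the $2q$ equations defining this space $W(\eta,\xi)$ are independent. Suppose that $\psi\in W(\eta,\xi)$ vanishes at the $N$ points above one real $z$. Then the constant $\Tr\lan\psi,\psi\ran$ is zero. Since $\eta/dz=\|Ee\|^2$ is positive at the real points of $C^\circ$, $\psi$ vanishes at all of them, and so $\psi=0$. Hence, $\dim_\RR W(\eta,\xi)\le4N$, and independence follows from \eqref{count}.

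\smallskip
{\it Step 3.} We approximate $\eta$, $\xi$, and the $\varphi_a$ in turn. By weak approximation in the vector space $\Omega$ and by Theorem \ref{padic}, there are $\eta_n\in\Omega$ converging to $\eta$ which have no zero of odd degree over $k_v$, for each finite place $v$ where $D$ is ramified. For large $n$, the zeros of $\eta_n$ in $C(\CC)$ are simple and non-real, and they converge to the zeros of $\eta$. So the zero scheme of $\eta_n$ is $\Spec R_n$, where $R_n$ is a product of number fields. In each of these fields, the places above the given real place of $k$ are complex, and the local degrees above the finite ramified places are even. There are no other ramified places. Therefore
\[
D\otimes_kR_n\cong M_2(R_n).
\]

The algebra $R_n$ is dense in $R_n\otimes_k\RR$, which is a product of copies of $\CC$, one for each conjugate pair of zeros. A matrix of rank one is a column times a row. Approximating the columns and the rows, we find $\xi_n\in D\otimes_kR_n$ whose values at the zeros of $\eta_n$ have rank one and converge to the $\xi_Q$.

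The space $W(\eta_n,\xi_n)$ is cut out by linear equations over $k$. So the left $D$-module
\[
W_n=W(\eta_n,\xi_n)\cap(D\otimes_kV)
\]
is dense in it. The $2q$ real equations of $W(\eta_n,\xi_n)$ converge to the independent equations of $W(\eta,\xi)$. Hence, there are $\varphi_{a,n}\in W_n$ converging to $\varphi_a$.

The hermitian form defined by $\eta_n$ takes values in $D$ on $W_n$. Evaluating it at a fixed real $z$, we see that the Gram matrices of the $\varphi_{a,n}$ converge to $\II$. After orthogonalization over $D$, we can assume that they are diagonal, with positive entries $c_{a,n}\in k$ tending to $1$. Write $c_{a,n}=u_{a,n}\bar u_{a,n}$ with $u_{a,n}\in D$. Multiplying by suitable elements of $D$ of norm one, we can arrange that $u_{a,n}\to1$. Then the elements $u_{a,n}^{-1}\varphi_{a,n}\in W_n$ are orthonormal and converge to $\varphi_a$.

Let $\Phi_n$ be the polynomials which \eqref{formula} assigns to these elements. They have coefficients in $M_N(D)$, and they have the required spectra by Step 1. They converge to $\Phi$ at each real $z$, and hence coefficientwise.
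\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b). By Theorem \ref{geom} we can suppose that $\Phi_H$ satisfies the hypotheses of Theorem \ref{arith}. Let $\Phi'$ be a close approximation given by that theorem, and set $H_i'=\Phi'(z_i)/\Pi'(z_i)$. These matrices are close to the $H_i$ and have the same spectra. Their sum is zero because $\deg\Phi'\le K-2$.

Assume (a). There is a complex unitary matrix $U$ such that $(U^*H_iU)$ is a direct sum of irreducible tuples. Their eigenvalues lie in $k$, so each of them satisfies (b). We approximate the summands separately, form the direct sum, and conjugate it by a unitary matrix in $M_N(D)$ close to $U$.
\end{proof}

Theorem \ref{arith} also gives a rational form of the Helton--Vinnikov theorem. For smooth curves, it reduces the size of the pencil in \cite{KNP} from quadratic to linear in the degree and removes the additional components.

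\begin{corollary}\label{lax}
Let $f\in\QQ[x,y,z]$ be a form of degree $N$, monic in $x$, which defines a smooth complex projective curve. Suppose that $f(\cdot,y,z)$ has only real roots for all real $y,z$. Then $f^4=\det(x\II-yS_1-zS_2)$ for some rational symmetric $4N\times4N$ matrices $S_1,S_2$.
\end{corollary}

\begin{proof}
By \cite{HV}, $f(x,1,z)=\det(x\II-\Phi(z))$ for a real symmetric $\Phi$ of degree at most one. By smoothness, this polynomial is irreducible and every regular function on $C^\circ$ is a polynomial in $z$ and $x$. So $\Phi$ is nondegenerate. Apply Theorem \ref{arith} and pass to real matrices as in Corollary \ref{real}.
\end{proof}

\section{Rational tight fusion frames} \label{S6}

In this section we combine Theorem \ref{main} with the known solution of Horn's problem. For partitions $\lambda^1,\ldots,\lambda^K,\mu$, let $c(\lambda^1,\ldots,\lambda^K;\mu)$ be the coefficient of the Schur function $s_\mu$ in $s_{\lambda^1}\cdots s_{\lambda^K}$. Suppose that these partitions have at most $N$ parts, and pad them with zeros to length $N$. The theorem of Klyachko, Knutson, and Tao \cite{Kly, KT} states that this coefficient is nonzero if and only if there are hermitian $N\times N$ matrices with spectra $\lambda^i$ whose sum has spectrum $\mu$. The matrices can be taken real, see \cite{Ful}. We write $\lambda^{[4]}$ for the sequence $\lambda$ with each term repeated four times.

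\begin{theorem}\label{lr}
Let $\lambda^1,\ldots,\lambda^K,\mu$ be partitions with at most $N$ parts. Then $c(\lambda^1,\ldots,\lambda^K;\mu)\ne0$ if and only if there are rational symmetric $4N\times4N$ matrices with spectra $(\lambda^i)^{[4]}$ whose sum has spectrum $\mu^{[4]}$.
\end{theorem}

\begin{proof}
If the coefficient is nonzero, take a real solution, append the negative of its sum, and apply Corollary \ref{real}. Conversely, the existence of the matrices implies that the coefficient of the repeated partitions is nonzero. These coefficients are unchanged when all partitions are transposed, and the transpose of $\lambda^{[4]}$ is $4$ times the transpose of $\lambda$. By the theorem quoted above, non-vanishing is unaffected when all partitions are divided by $4$. Transposing back completes the proof.
\end{proof}

\begin{theorem}\label{tff}
Let $N\ge L_1\ge\ldots\ge L_K>0$ be integers, $M=\sum_iL_i$, and $\alpha=M/N$. Then the following conditions are equivalent:
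\begin{enumerate}
\item $(L_1,\ldots,L_K)\in\TFF(\alpha,N)$.
\item $c((N^{L_1}),\ldots,(N^{L_K});(M^N))\ne0$, where $(a^n)$ denotes the partition with $n$ parts equal to $a$.
\item There are rational orthogonal projections of ranks $4L_1,\ldots,4L_K$ on $\QQ^{4N}$ whose sum is $\alpha\II$.
\item There is a rational $4N\times4M$ matrix $U=[U_1|\cdots|U_K]$ with $UU^T=\alpha\II$, in which $U_i$ consists of $4L_i$ orthonormal columns.
\end{enumerate}
Moreover, if $(P_i)$ is any tight fusion frame with these ranks, then $(P_i\otimes\II_4)$ is a limit of frames $(U_iU_i^T)$ with $U$ as in {\rm (4)}.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is the main theorem of \cite{BLR}. Clearly (4) implies (3), and (3) implies (2) by Theorem \ref{lr}, after multiplying the projections by $N$.

Given a frame as in (1), apply Theorem \ref{main} to $(P_1,\ldots,P_K,-\alpha\II)$, with $D$ the rational quaternions. The last matrix is determined by its spectrum. So we obtain orthogonal projections $P_i'\in M_N(D)$ of ranks $L_i$, close to $P_i$, with sum $\alpha\II$. The range of $P_i'$ in $D^N$ has an orthogonal basis, which can be normalized because every positive rational number is a sum of four squares. Replacing quaternions by $4\times4$ blocks turns these bases into the matrices $U_i$. This proves (4) and the last assertion.
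\end{proof}

\begin{remark}
The same proof applies to weighted fusion frames $\sum_iw_iP_i=S$ which are not tight, provided that the weights and the eigenvalues of $S$ are rational. In either case, any open property of the frame $(P_i\otimes\II_4)$ is shared by a rational frame with the same parameters. Examples are strict bounds on the angles between the subspaces, or on the frame bounds after some subspaces are erased.
\end{remark}

\section{An example and the optimality of the factor four} \label{S7}

We begin with a case where a rational model can be written down by hand.

\begin{example}
An explicit tight fusion frame $(P_i)$ of ranks $(4,2,2,2,1)$ in $\RR^6$ is displayed in \cite[Section 7]{BLR}. Inspection of its entries shows that $P_i=\Delta S_i\Delta$, where the $S_i$ are rational symmetric matrices and
\[
\Delta=\diag(\sqrt5,1,\sqrt5,\sqrt{15},\sqrt3,\sqrt{55}).
\]
The entries of
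\[
U=\diag(2+\qi,\ 1,\ 2+\qi,\ 3+2\qi+\qj+\qk,\ 1+\qi+\qj,\ 7+2\qi+\qj+\qk)
\]
have the same absolute values as those of $\Delta$, so $U\Delta^{-1}$ is unitary. Hence, the matrices $US_iU^*$ are projections over the rational quaternions with sum $\frac{11}6\II$. They give a tight fusion frame of ranks $(16,8,8,8,4)$ in $\QQ^{24}$. This shortcut is available because the frame is already rational for a nonstandard inner product. Theorem \ref{main} requires no such starting point.
\end{example}

Finally, we show that the regular simplex in $\RR^6$ already needs the factor four. We use standard facts about the Witt ring $W(\QQ_2)$, see \cite[Chapters II and VI]{Lam}. Its ideal $I$ of forms of even dimension satisfies $I^3=0$. The ideal $I^2$ consists of the forms in $I$ whose signed discriminant is a square. The form $\lan1\ran$ has order $8$.

\begin{theorem}\label{sharp}
There are seven rational orthogonal projections of rank $t$ on $\QQ^{6t}$ with sum $\frac76\II$ if and only if $4$ divides $t$. There are seven such hermitian projections with entries in $\QQ(\sqrt{-1})$ if and only if $t$ is even.
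\end{theorem}

\begin{proof}
The seven lines through the vertices of a regular simplex form a tight fusion frame in $\RR^6$. Theorem \ref{main} gives such a frame over the rational quaternions. This algebra has $*$-embeddings into $M_4(\QQ)$ and $M_2(\QQ(\sqrt{-1}))$, so direct sums prove existence in both cases.

Conversely, let $P_1,\ldots,P_7$ be rational projections as in the statement. Write $P_i=U_iU_i^T$, where $U_i$ is a real isometry. The block matrix $\frac76\II-(U_i^TU_j)_{i,j}$ is positive semidefinite of rank $t$, with diagonal blocks $\frac16\II$. So its blocks are $\frac16O_i^TO_j$ for some orthogonal $t\times t$ matrices $O_i$. Replacing $U_i$ by $U_iO_i^T$, we get $U_i^TU_j=-\frac16\II$ for $i\ne j$.

Let $W=P_1\QQ^{6t}$, and let $q$ be the restriction of the standard form to $W$. If $w=U_1y$, then $-6P_jw=U_jy$ for $j\ne1$. Therefore the rational map
\[
W^6\to\QQ^{6t},\qquad(w_1,\ldots,w_6)\mapsto w_1-6\sum_{j=2}^6P_jw_j,
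\]
pulls the standard form back to $G\otimes q$, where $G$ is the $6\times6$ matrix with $1$ on the diagonal and $-\frac16$ elsewhere. Since $\det G=7^5/6^6\ne0$, we obtain an isometry over $\QQ$,
\begin{equation}\label{isometry}
G\otimes q\cong6t\lan1\ran.
\end{equation}
The left side has determinant $7^t$ modulo squares, so $t$ is even and $q\in I$. The signed discriminant of $G$ is $-7$, which is a square in $\QQ_2$. Thus, $G\in I^2$, and $G\otimes q\in I^3=0$. By \eqref{isometry}, $8$ divides $6t$, and so $4$ divides $t$.

Over $\QQ(\sqrt{-1})$ the same argument gives \eqref{isometry} as an isometry of hermitian forms. Comparing determinants shows that $7^t$ is a sum of two rational squares, and so $t$ is even.
\end{proof}

Thus, the smallest repetition factor which works for all rational spectra is $4$ over $\QQ$, $2$ over $\QQ(\sqrt{-1})$, and $1$ over the rational quaternions.

\begin{thebibliography}{99}

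\bibitem{Ati} M. F. Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.

\bibitem{BNR} A. Beauville, M. S. Narasimhan, and S. Ramanan, {\it Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. {\bf 398} (1989), 169--179.

\bibitem{Ben} E. A. Bender, {\it Characteristic polynomials of symmetric matrices}, Pacific J. Math. {\bf 25} (1968), 433--441.

\bibitem{Neron} S. Bosch, W. L\"utkebohmert, and M. Raynaud, {\it N\'eron models}, Springer, 1990.

\bibitem{BLR} M. Bownik, K. Luoto, and E. Richmond, {\it A combinatorial characterization of tight fusion frames}, Pacific J. Math. {\bf 275} (2015), 257--294. Section numbers refer to the arXiv version.

\bibitem{CW} L. Cao and H. J. Woerdeman, {\it Real zero polynomials and A. Horn's problem}, arXiv:1712.02922.

\bibitem{CFHWZ} P. G. Casazza, M. Fickus, A. Heinecke, Y. Wang, and Z. Zhou, {\it Spectral tetris fusion frame constructions}, J. Fourier Anal. Appl. {\bf 18} (2012), 828--851.

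\bibitem{CFMWZ} P. G. Casazza, M. Fickus, D. G. Mixon, Y. Wang, and Z. Zhou, {\it Constructing tight fusion frames}, Appl. Comput. Harmon. Anal. {\bf 30} (2011), 175--187.

\bibitem{CK} P. G. Casazza and G. Kutyniok, {\it Frames of subspaces}, Contemp. Math. {\bf 345} (2004), 87--113.

\bibitem{CLTW} P. G. Casazza, R. G. Lynch, J. C. Tremain, and L. M. Woodland, {\it Integer frames}, arXiv:1307.4328.

\bibitem{Dub} B. A. Dubrovin, {\it Matrix finite-zone operators}, J. Soviet Math. {\bf 28} (1985), 20--50.

\bibitem{FNPX} L. Fukshansky, D. Needell, J. Park, and Y. Xin, {\it Lattices from tight frames and vertex transitive graphs}, arXiv:1902.02862.

\bibitem{Ful} W. Fulton, {\it Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. {\bf 37} (2000), 209--249.

\bibitem{Han} C. Hanselka, {\it Characteristic polynomials of symmetric matrices over the univariate polynomial ring}, arXiv:1610.06634.

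\bibitem{HV} J. W. Helton and V. Vinnikov, {\it Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. {\bf 60} (2007), 654--674.

\bibitem{Kly} A. A. Klyachko, {\it Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) {\bf 4} (1998), 419--445.

\bibitem{KT} A. Knutson and T. Tao, {\it The honeycomb model of $GL_n(\CC)$ tensor products. I. Proof of the saturation conjecture}, J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

\bibitem{Kra} F. Krakowski, {\it Eigenwerte und Minimalpolynome symmetrischer Matrizen in kommutativen K\"orpern}, Comment. Math. Helv. {\bf 32} (1958), 224--240.

\bibitem{KNP} M. Kummer, S. Naldi, and D. Plaumann, {\it Spectrahedral representations of plane hyperbolic curves}, arXiv:1807.10901.

\bibitem{Lam} T. Y. Lam, {\it Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem{Lang} S. Lang, {\it Algebraic groups over finite fields}, Amer. J. Math. {\bf 78} (1956), 555--563.

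\bibitem{LL} J. C. Lee and S. Lee, {\it Relative spectral correspondence for parabolic Higgs bundles and Deligne--Simpson problem}, arXiv:2509.08527.

\bibitem{Liu} Q. Liu, {\it Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{PV} D. Plaumann and C. Vinzant, {\it Determinantal representations of hyperbolic plane curves: an elementary approach}, arXiv:1207.7047.

\bibitem{Ser} J.-P. Serre, {\it Local fields}, Springer, 1979.

\bibitem{Spe} D. E. Speyer, {\it Horn's problem, Vinnikov curves, and the hive cone}, Duke Math. J. {\bf 127} (2005), 395--427.

\bibitem{Voi} J. Voight, {\it Quaternion algebras}, Springer, 2021.

\bibitem{Zar} O. Zariski, {\it Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes}, Amer. J. Math. {\bf 104} (1982), 209--226.

\end{thebibliography}

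\end{document}
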